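\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{yhmath}
\usepackage[linktocpage,colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
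\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\textsc{Bernstein's inequality for equivariant $\mathcal{D}$-modules via finite \'etale coordinates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bernstein's inequality for coadmissible $G$-equivariant $\mD$-modules on a smooth rigid analytic space, where $G$ is a $p$-adic Lie group. Schmidt and Vu obtained this inequality for spaces with good reduction. Our proof applies to all smooth spaces.
\end{abstract}
\textbf{Key words}: Rigid analytic varieties, equivariant $\mD$-modules, Bernstein's inequality, global dimension.
\tableofcontents

\section{Introduction}

On a smooth complex variety $X$, a non-zero coherent $\mD_X$-module has dimension at least $\dim X$. This is Bernstein's inequality, on which the theory of holonomic modules rests. Homologically, it says that some sheaf $\mathcal{E}xt^i_{\mD_X}(M,\mD_X)$ with $i\leq \dim X$ is non-zero.

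\vskip5pt

Now let $\bX$ be a smooth rigid analytic variety of dimension $d$ over a complete discretely valued field $K$ of mixed characteristic. For the coadmissible $\wD$-modules of Ardakov-Wadsley \cite{AWI}, the homological form of the inequality was established in \cite{ABW}. There, Kashiwara's equivalence reduces it to the inequality for completed Weyl algebras from \cite[\S 7]{AWirr}.

\vskip5pt

If a $p$-adic Lie group $G$ acts continuously on $\bX$, one has Ardakov's category $\mC_{\bX/G}$ of coadmissible equivariant $\mD$-modules \cite{Ard}. Schmidt-Vu \cite{SV} defined a dimension on $\mC_{\bX/G}$ and proved Bernstein's inequality when $\bX$ has good reduction. They embed an affine piece of a smooth formal model into a formal polydisc, construct bases of vector fields locally adapted to the embedding, and compute the grade of a push-forward on the Banach level. They then glue these computations and conclude by \cite[Cor. 7.4]{AWirr}. The case of a general $\bX$ is left open in \cite{SV}. We give a shorter argument, which also settles that case, cf. \ref{main}.

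\vskip5pt

\textbf{Theorem 1.} {\it Let $\bX$ be any smooth rigid analytic variety with a continuous $G$-action. Then $\dim\mM\geq\dim\bX$ for every non-zero $\mM\in\mC_{\bX/G}$.}

\vskip5pt

In particular, the hypothesis of the duality theorem \cite[Theorem 2]{SV} is always satisfied. We deduce Theorem 1 from a statement about noetherian rings, cf. \ref{coordinates} and \ref{gldim}.

\vskip5pt

\textbf{Theorem 2.} {\it The space $\bX$ has an admissible covering by affinoids $\bU$ such that, for all sufficiently small compact open subgroups $H\leq G$, the algebra $\wD(\bU,H)$ has a Fr\'echet-Stein presentation by Banach algebras of global dimension at most $d$.}

\vskip5pt

The idea is to replace the closed embedding into a large polydisc by a \emph{finite \'etale map onto the polydisc of dimension $d$}. Locally, such a map exists whatever the reduction of $\bX$. It makes each of our Banach algebras a finite projective module over a completed Weyl algebra $W$. Two averaging formulas, one for the finite \'etale map and one for a finite quotient of $H$, show that the global dimension is at most that of $W$. The map does not have to be equivariant. No Kashiwara equivalence, Auslander condition or characteristic variety on $\bX$ is needed. We also prove the required bound for $W$ from scratch, so that no earlier form of Bernstein's inequality is assumed.

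\vskip5pt

Several ingredients are known. The existence of finite \'etale coordinates is due to Achinger \cite[Prop. 6.6.1]{Ach}, after Kedlaya \cite{Ked}, and our short proof uses their device of adding $p$-th powers. Bode-Wiersig \cite[\S 2]{BW} recently used these coordinates, with a direct summand argument, to study holonomicity of non-equivariant modules. The results on $W$ are in \cite[\S 7]{AWirr} and \cite[Thm. 1.1]{Bo1}. We follow the symplectic point of view of \cite{AWirr}, and claim no originality for the idea of normalising along an isotropic subspace. The averaging is Maschke's argument and its usual analogue for separable algebras. The result closest to Theorem 2 is due to Bode \cite[Thm. 1.1]{Bo2}. For $G=1$, a different covering and a valuation which need not be discrete, he proves Auslander regularity with global dimension at most $2d+3$. He also records the bound $2d$ of Pe\~na V\'azquez and observes that Auslander regularity passes to the equivariant algebras. For Theorem 1 we need the bound $d$.

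\vskip5pt

Section \ref{section_two} collects the definitions and the foundational results that we quote. Section \ref{section_three} treats the algebra $W$, and section \ref{section_four} contains the proofs of the two theorems.

\vskip7pt

\textbf{Notation}: We write $\mR$ for the valuation ring of $K$, $\pi$ for a uniformiser, $k$ for the residue field and $p$ for its characteristic. Rigid varieties are equidimensional. Noetherian means left and right noetherian, and modules are left modules unless we say otherwise.

\section{Reminder on the dimension of equivariant $\mD$-modules}\label{section_two}

\subsection{Algebraic preliminaries}\label{algebra}

The \emph{grade} of a module $M$ over a ring $D$ is $j_D(M)=\inf\{i:\Ext^i_D(M,D)\neq0\}$. We use three standard facts.

\begin{itemize}
\item[(a)] Let $D$ be noetherian and $M\neq 0$ finitely generated of finite projective dimension $r$. Then $\Ext^r_D(M,D)\neq0$. Indeed, $\Ext^r_D(M,-)$ is right exact and is non-zero on some finitely generated module. Recall also that the global dimension of $D$ can be computed on finitely generated modules.
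\item[(b)] Let $B$ be a $\pi$-adically complete $\mR$-algebra. If $B/\pi B$ is noetherian, then $B$ is noetherian and its finitely generated modules are $\pi$-adically separated. A separated $B$-module $N$ is finitely generated as soon as $N/\pi N$ is.
\item[(c)] A finitely generated module over a noetherian Banach algebra has a unique Banach module topology, and linear maps between such modules are continuous \cite[Prop. 2.1]{ST}.
\end{itemize}

A \emph{crossed product} $U\ast\Gamma$ of a ring $U$ with a group $\Gamma$ is a ring containing $U$ and free over it, on either side, on units $\bar g$ ($g\in\Gamma$) such that $\bar gU=U\bar g$ and $\bar g\bar h\in\overline{gh}\,U^\times$.

\subsection{Coadmissible equivariant modules}\label{reminder}

Let $G$ act continuously on the smooth rigid variety $\bX$ of dimension $d$. Let $\bU=\Sp A$ be an affinoid subdomain and $\mA\subset A$ an affine formal model. A \emph{free Lie lattice} is a free $\mA$-submodule $\mL$ of finite rank in $\mathrm{Der}_K(A)$ which spans it over $K$, is closed under brackets and preserves $\mA$. We write $\widehat{U(\mL)}_K$ for the $\pi$-adic completion of its enveloping algebra, with $\pi$ inverted. The pair $(\bU,H)$ is \emph{small} if $H$ is a compact open subgroup of $G$ stabilising $\bU$ and some such $\mA$ and $\mL$. We quote the following foundational results.

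\begin{itemize}
\item[(F1)] Given $\bU$, $\mA$ and $\mL$, every sufficiently small compact open subgroup $H$ of $G$ stabilises all three \cite[3.2.4, 3.2.8]{Ard}.
\item[(F2)] For such an $H$, there are open normal subgroups $J_m$ of $H$ such that
\[\wD(\bU,H)=\varprojlim_{m\gg0}D_m,\qquad D_m=\widehat{U(\pi^m\mL)}_K\rtimes_{J_m}H,\]
is a two-sided Fr\'echet-Stein presentation. The ring $D_m$ is a crossed product of $\widehat{U(\pi^m\mL)}_K$ with the finite group $H/J_m$ \cite[2.2.4, 3.3.4, 3.4.8]{Ard}.
\item[(F3)] If $\mM\in\mC_{\bX/G}$ and $(\bU,H)$ is small, then $\mM(\bU)$ is a coadmissible $\wD(\bU,H)$-module and $\mM|_{\bU}$ is its localisation \cite[Theorem B]{Ard}.
\item[(F4)] Let $M$ be a coadmissible module over a two-sided Fr\'echet-Stein algebra $\wideparen{D}=\varprojlim D_m$. The modules $M_m=D_m\otimes_{\wideparen{D}}M$ are finitely generated and $M=\varprojlim M_m$. Moreover $\Ext^i_{\wideparen{D}}(M,\wideparen{D})$ is coadmissible and
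\[\Ext^i_{\wideparen{D}}(M,\wideparen{D})\otimes_{\wideparen{D}}D_m\simeq\Ext^i_{D_m}(M_m,D_m)\]
for all $i$ and $m$ \cite[Cor. 3.1, Lemma 8.4]{ST}.
\end{itemize}

\begin{definition}[{\cite{SV}}]\label{defdim}
Let $\mM\in\mC_{\bX/G}$ be non-zero. Choose an admissible covering of $\bX$ by affinoids $\bU$ which admit a free Lie lattice, and for each of them a small pair $(\bU,H)$. Then
\[\dim\mM=\sup\big\{\,2d-j_{\wD(\bU,H)}(\mM(\bU))\;:\;\mM(\bU)\neq0\,\big\}.\]
\end{definition}

This number does not depend on the choices, so we may compute it with convenient ones. Remark \ref{choices} shows directly that our bound holds for all choices.

\section{The global dimension of completed Weyl algebras}\label{section_three}

Fix $n\geq1$. Let $\mW$ be the $\pi$-adic completion of the $\mR$-algebra with generators $x_1,\dots,x_d$, $\xi_1,\dots,\xi_d$ and relations
\[[x_i,x_j]=[\xi_i,\xi_j]=0,\qquad[\xi_i,x_j]=\pi^n\delta_{ij}.\]
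Put $W=\mW[1/\pi]$. The ring $\mW$ is $\pi$-torsion-free, and $S=\mW/\pi\mW=k[x,\xi]$ is a polynomial ring in $2d$ variables. So $\mW$ and $W$ are noetherian. For a finitely generated $S$-module, $\dim$ denotes the dimension of the support. If $d=0$ then $W=K$, so we assume $d\geq1$ in this section.

\begin{lemma}\label{normalisation}
Let $I\subset S$ be an ideal with $\dim S/I\leq d$. After a finite extension of $k$, there is a symmetric matrix $(s_{ij})$ over $k$ such that $S/I$ is finite over $k[y_1,\dots,y_d]$, where $y_i=\xi_i-\sum_js_{ij}x_j$.
\end{lemma}

\begin{proof}
Let $I^*$ be the ideal of top-degree forms of elements of $I$. Since $\dim S/I^*=\dim S/I$, its zero set $C\subset\mathbb{P}^{2d-1}_{\bar k}$ has dimension at most $d-1$. Let $\Sigma$ be the affine space of symmetric $d\times d$ matrices. For a point $(a:b)\in C$, with $a,b\in\bar k^d$, the set $\{s\in\Sigma: sa=b\}$ is empty if $a=0$. Otherwise it has codimension $d$, because $s\mapsto sa$ is onto $\bar k^d$. Hence
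\[\dim\{((a:b),s)\in C\times\Sigma:\ sa=b\}\leq(d-1)+(\dim\Sigma-d)<\dim\Sigma .\]
So there is $s\in\Sigma(\bar k)$ for which $y_1,\dots,y_d$ have no common zero on $C$. Adjoin its entries to $k$. By the Nullstellensatz, $I^*+(y_1,\dots,y_d)$ contains all forms of degree greater than some $r$. By induction on the degree, the monomials of degree at most $r$ then generate $S/I$ over $k[y]$.
\end{proof}

\begin{pro}\label{support}
Let $N$ be a finitely generated left or right $\mW$-module with $\dim N/\pi N<d$. Then $N[1/\pi]=0$.
\end{pro}

\begin{proof}
The anti-automorphism $x_i\mapsto x_i$, $\xi_i\mapsto-\xi_i$ reduces us to left modules. Apply Lemma \ref{normalisation} to the annihilator $I$ of $N/\pi N$. Any finite extension of $k$ is the residue field of a discrete valuation ring, finite and free over $\mR$, with uniformiser $\pi$. Base change to such a ring affects neither the hypothesis nor the conclusion. So we may assume that $(s_{ij})$ has entries in $k$. Lift it to a symmetric matrix over $\mR$, and define $y_i\in\mW$ by the same formula. Then
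\[[y_i,y_j]=\pi^n(s_{ij}-s_{ji})=0,\qquad[y_i,x_j]=\pi^n\delta_{ij}.\]
Thus the commutative ring $B=\mR\langle y_1,\dots,y_d\rangle$ acts on $N$, and
\begin{equation}\label{commutator}
[f,x_j]=\pi^n\,\partial f/\partial y_j\qquad(f\in B).
\end{equation}
By \ref{algebra}(b), $N$ has finitely many generators $v_1,\dots,v_r$ over $B$.

Since $\dim S/I<d$, the finite map $k[y]\to S/I$ is not injective. So there is $g\in B\setminus\pi B$ with $gN\subset\pi N$. Write $gv_i=\pi\sum_jb_{ij}v_j$ with $b_{ij}\in B$. Then $f=\det(g\delta_{ij}-\pi b_{ij})$ annihilates $N$, and its reduction $\bar f=\bar g^{\,r}\in k[y]$ is non-zero.

By (\ref{commutator}), all partial derivatives of $f=\sum_\beta c_\beta y^\beta$ annihilate $N[1/\pi]$. Let $y^\alpha$ be a monomial of maximal total degree occurring in $\bar f$. As $K$ has characteristic zero, $N[1/\pi]$ is annihilated by
\[\frac{1}{\alpha!}\frac{\partial^{\alpha}f}{\partial y^\alpha}=\sum_{\beta\geq\alpha}\binom{\beta}{\alpha}c_\beta\,y^{\beta-\alpha}\in B.\]
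This element is congruent to $c_\alpha\in\mR^\times$ modulo $\pi$, so it is a unit. Hence $N[1/\pi]=0$.
\end{proof}

\begin{coro}\label{weyl}
The ring $W$ has global dimension at most $d$.
\end{coro}

\begin{proof}
Let $M\neq 0$ be a finitely generated $W$-module. Write $M=N[1/\pi]$ with $N\subset M$ finitely generated over $\mW$, and choose a resolution of $N$ by free $\mW$-modules of finite rank. Since $N$ is $\pi$-torsion-free, it reduces modulo $\pi$ to a free resolution of $N/\pi N$.

We first check that $M$ has finite projective dimension. The $2d$-th syzygy $P$ of $N$ is $\pi$-torsion-free, and $P/\pi P$ is projective over $S$ by Hilbert's syzygy theorem. Lifting an idempotent matrix gives a finitely generated projective $\mW$-module $Q$ and a map $Q\to P$ which is bijective modulo $\pi$. Its cokernel vanishes modulo $\pi$, and so does its kernel because $P$ is torsion-free. By Nakayama's lemma $P\simeq Q$, as required.

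Now put $E^i=\Ext^i_{\mW}(N,\mW)$, a finitely generated right $\mW$-module. The exact sequence $0\to\mW\xrightarrow{\pi}\mW\to S\to0$ gives an injection
\[E^i/\pi E^i\hookrightarrow\Ext^i_{\mW}(N,S)=\Ext^i_S(N/\pi N,S).\]
Since $S$ is regular, the right-hand side vanishes at all primes of height less than $i$. So $\dim E^i/\pi E^i\leq2d-i$. For $i>d$, Proposition \ref{support} yields $\Ext^i_W(M,W)=E^i[1/\pi]=0$. By \ref{algebra}(a), the projective dimension of $M$ is at most $d$.
\end{proof}

\section{Finite \'etale coordinates and Bernstein's inequality}\label{section_four}

\subsection{Finite \'etale coordinates}

Put $T=K\langle x_1,\dots,x_d\rangle$. A \emph{chart} of $\bX$ is an affinoid subdomain $\bU=\Sp A$, together with an affine formal model $\mA$ and elements $x_1,\dots,x_d\in\mA$ such that the induced map $T\to A$ is finite \'etale.

\begin{lemma}[Achinger]\label{coordinates}
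Every smooth rigid variety $\bX$ has an admissible covering by charts.
\end{lemma}

\begin{proof}
The sheaf $\Omega^1_{\bX}$ is locally free and generated by exact forms. So $\bX$ is admissibly covered by affinoids $\Sp A$ on which it has a basis $\dd z_1,\dots,\dd z_d$. Let $\mA$ be any affine formal model of $A$, and rescale so that $z_i\in\pi\mA$. The $k$-algebra $\mA/\pi\mA$ has dimension $d$. By Noether normalisation, it is finite over $k[\bar t_1,\dots,\bar t_d]$ for some $t_i\in\mA$. Write $\dd t_i=\sum_jc_{ij}\,\dd z_j$, choose a power $q$ of $p$ with $qc_{ij}\in\pi\mA$ for all $i,j$, and set
\[x_i=z_i+t_i^{\,q}.\]
Since $x_i\equiv t_i^{\,q}$ modulo $\pi$, the ring $\mA$ is finite over $\mR\langle x\rangle$ by \ref{algebra}(b). Moreover
\[\dd x_i=\sum_j\big(\delta_{ij}+qt_i^{\,q-1}c_{ij}\big)\,\dd z_j,\]
and this matrix is congruent to the identity modulo $\pi\mA$, hence invertible. So $T\to A$ is finite and unramified. It is flat, as a finite map between regular rings all of whose maximal ideals have height $d$ \cite[Thm. 23.1]{Mat}.
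\end{proof}

\subsection{Averaging}

Fix a chart. Let $\partial_1,\dots,\partial_d$ be the basis of $\mathrm{Der}_K(A)$ dual to $\dd x_1,\dots,\dd x_d$. These derivations commute and restrict to the usual partial derivatives on $T$. Let $n\geq1$ be so large that the derivations $\xi_i=\pi^n\partial_i$ preserve $\mA$. Then $\mL_n=\bigoplus_i\mA\xi_i$ is a free Lie lattice. By the Poincar\'e-Birkhoff-Witt theorem \cite[Thm. 3.1]{Rin}, the elements of $U=\widehat{U(\mL_n)}_K$ are uniquely written as series
\[\sum_{\alpha\in\mathbb{N}^d}\xi^\alpha a_\alpha,\qquad a_\alpha\in A,\quad a_\alpha\to0 .\]
The series with coefficients in $T$ form the algebra $W$ of section \ref{section_three}. Since $A$ is a direct summand of a free $T$-module of finite rank, multiplication gives an isomorphism $W\otimes_TA\simeq U$. Hence $U$ is a finitely generated projective left $W$-module.

\begin{pro}\label{gldim}
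Any crossed product $D=U\ast\Gamma$ with a finite group $\Gamma$ has global dimension at most $d$.
\end{pro}

\begin{proof}
The ring $D$ is noetherian, and it is finitely generated projective as a left $W$-module. Resolve a finitely generated $D$-module by free $D$-modules of finite rank, and let $P$ be the $d$-th syzygy. By Corollary \ref{weyl}, $P$ is projective over $W$. So a surjection $\phi:F\to P$ from a free $D$-module of finite rank has a $W$-linear section $\sigma$. It suffices to turn $\sigma$ into a $D$-linear section.

For $c=\sum_ja_j\otimes b_j\in A\otimes_TA$, put $\sigma_c(v)=\sum_ja_j\,\sigma(b_jv)$. This is well defined because $\sigma$ is $T$-linear. Since $\sigma$ commutes with $\xi_i$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\xi_i\,\sigma_c(v)-\sigma_c(\xi_iv)=\sigma_{\delta_i(c)}(v),
\end{equation}
where $\delta_i$ is the derivation $a\otimes b\mapsto\xi_i(a)\otimes b+a\otimes\xi_i(b)$ of $A\otimes_TA$. As $A$ is finite \'etale over $T$, the diagonal is cut out by an idempotent $e\in A\otimes_TA$. It maps to $1$ under multiplication and satisfies $(a\otimes1)e=(1\otimes a)e$ for all $a\in A$. These two properties show that $\sigma_e$ is an $A$-linear section of $\phi$. A derivation of a commutative ring kills every idempotent, so $\sigma_e$ commutes with each $\xi_i$ by (\ref{leibniz}). By \ref{algebra}(c), the Banach topologies of $P$ and $F$ over $U$ and over $W$ agree, and $\sigma$ is continuous. Hence $\sigma_e$ is continuous. Since $A$ and the $\xi_i$ generate a dense subring of $U$, the map $\sigma_e$ is $U$-linear.

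Finally, put
\[\sigma'(v)=\frac{1}{|\Gamma|}\sum_{g\in\Gamma}\bar g\,\sigma_e(\bar g^{-1}v).\]
Each map $\bar g\sigma_e\bar g^{-1}$ is a $U$-linear section of $\phi$, and it is unchanged if $\bar g$ is multiplied by a unit of $U$. Conjugation by any $\bar h$ therefore permutes these maps. So $\sigma'$ is a $D$-linear section.
\end{proof}

\subsection{Bernstein's inequality}

We can now prove both theorems of the introduction.

\begin{theorem}\label{main}
Let a $p$-adic Lie group $G$ act continuously on a smooth rigid variety $\bX$ of dimension $d$. Then $\dim\mM\geq d$ for every non-zero $\mM\in\mC_{\bX/G}$.
\end{theorem}

\begin{proof}
Cover $\bX$ by charts, using Lemma \ref{coordinates}. For a chart $\bU$, take a lattice $\mL=\mL_n$ as above and a subgroup $H$ as in (F1). Since $\pi^m\mL=\mL_{n+m}$, Proposition \ref{gldim} applies to the Banach algebras $D_m$ of (F2). They have global dimension at most $d$, which proves Theorem 2.

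As $\mM\neq0$, it has non-zero restriction to some chart $\bU$ of the covering. By (F3), the coadmissible $\wD(\bU,H)$-module $M=\mM(\bU)$ is non-zero, so $M_m\neq0$ for some $m$. Let $r\leq d$ be the projective dimension of $M_m$. Then $\Ext^r_{D_m}(M_m,D_m)\neq0$ by \ref{algebra}(a). By (F4), $\Ext^r_{\wD(\bU,H)}(M,\wD(\bU,H))\neq0$. Thus $M$ has grade at most $d$, and $\dim\mM\geq2d-d=d$.
\end{proof}

The left and right global dimensions of a noetherian ring agree, so the same proof applies to right modules.

\begin{re}\label{choices}
The bound on the grade holds for every small pair $(\bU,H)$ with $\mM(\bU)\neq0$, hence for all choices in Definition \ref{defdim}. To see this, choose a chart $\bV\subset\bU$ with $\mM(\bV)\neq0$, and an open normal subgroup $H'$ of $H$ so small that the above proof applies to $(\bV,H')$. Take an $H$-stable free Lie lattice on $\bU$, rescaled sufficiently, and subgroups $J_m\subset H'$. Shrinking $H'$ if necessary, these give compatible presentations of $\wD(\bU,H)$, $\wD(\bU,H')$ and $\wD(\bV,H')$ by Banach algebras $D_m$, $D'_m$ and $D''_m$. Here $D''_m$ is flat over $D'_m$ on both sides \cite[4.3.14]{Ard}. The ring $D_m$ is a crossed product of $D'_m$ with $H/H'$, so $\Ext^i_{D_m}(-,D_m)\simeq\Ext^i_{D'_m}(-,D'_m)$ \cite[Lemma 8.8]{ST}. Therefore
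\[\Ext^i_{D''_m}\big(\mM(\bV)_m,D''_m\big)\simeq\Ext^i_{D_m}\big(\mM(\bU)_m,D_m\big)\otimes_{D'_m}D''_m .\]
By (F4), the grade of $\mM(\bU)$ is at most that of $\mM(\bV)$, which is at most $d$.
\end{re}

\begin{re}
The bound in Proposition \ref{gldim} is attained on every non-empty chart. The Koszul complex of $\xi_1,\dots,\xi_d$ is a free resolution of $M=D/\sum_iD\xi_i$, and it gives $\Ext^d_D(M,D)=D/\sum_i\xi_iD\neq0$.
\end{re}

\end{document}
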